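\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\DP}{\mathcal{D}^{\mathrm{P}}_\theta}
\newcommand{\DL}{\mathcal{D}^{\mathrm{L}}_\theta}

\begin{document}
\title{Attaining the Genie-Aided Delay in Byzantine Distributed Quickest Change Detection}
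\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quickest change detection by $K$ sensors, up to $M$ of which are controlled by an attacker, is considered. Under Lorden's criterion, the optimal delay is known to be $\log\gamma/((K-2M)I)$ to first order, where $\gamma$ is the mean time to a false alarm and $I$ is the information per sensor. Each compromised sensor thus cancels an honest one. We show that the expected delay need not suffer this cancellation. A rule with 1-bit links has conditional expected delay at most $\log\gamma/((K-M)I)+O(1)$, at every change time and under every attack. This is within a constant of the best centralized detector that is told which sensors are honest. The same rule is first-order optimal under Lorden's criterion, so the criteria of Lorden and Pollak have different first-order optima. We then determine the whole tradeoff with false alarm protection. If the conditional probability of a false alarm in every window of length $m$ is at most $\alpha$, the optimal expected delay is $\log m/((K-M)I)+V(\log(1/\alpha))+O(1)$, uniformly over $m\ge2\log(1/\alpha)\ge2$. Here $V(a)=a/((K-2M)I)+(\kappa+o(1))\sqrt a$ is an explicit mean passage time. The same formula solves the Bayesian problem. The converse rests on a new adaptive attack. The results hold for heterogeneous sensors, multiple post-change hypotheses, unknown sets of affected sensors, and general families of compromised sets.
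\end{abstract}

\section{Introduction}
Quickest change detection (QCD) asks for an alarm soon after the distribution of a data stream changes, with few alarms before the change \cite{page,TNB}. There are three standard measures of delay. Shiryaev \cite{shiryaev} averages over a prior on the change time. Pollak \cite{pollak} takes the expected delay at the worst change time, given that there was no earlier alarm. Lorden \cite{lorden71} takes, in addition, the worst pre-change sample path. For i.i.d.\ data, the two minimax criteria have the same optimum up to an additive constant, and they are often treated as interchangeable. In Byzantine distributed QCD (BDQCD), $K$ sensors report to a fusion center, and up to $M$ of them are controlled by an attacker who wants to cause false alarms or to delay detection.

BDQCD was introduced in \cite{BL} and has been studied under Lorden's criterion. Let $\gamma$ be the required mean time to a false alarm and $I$ the Kullback--Leibler (KL) divergence per sensor. A genie who names the honest sensors would allow a delay of about $\log\gamma/((K-M)I)$. The best rules of Fellouris, Bayraktar and Lai \cite{FBL} reach only $\log\gamma/((K-2M)I)$, and Huang, Huang and Lin \cite{HHL} showed that this larger value is optimal to first order. For $K=2M+1$, the whole network is then worth a single sensor. This leaves two questions:
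\begin{enumerate}
\item Must the expected delay suffer this loss, or only the delay after the worst pre-change path?
\item How exactly does the optimal expected delay depend on the protection required against false alarms?
\end{enumerate}

Our first contribution is that the loss can be removed. Theorem~\ref{thm:arl} gives a rule with 1-bit links whose delay in Pollak's sense is
\[
\frac{\log\gamma}{(K-M)I}+O(1).
\]
Hence \emph{not knowing which sensors are compromised costs only a bounded number of samples}. This improves on the rules of \cite{FBL,HHL} by the factor $(K-M)/(K-2M)$, which can be as large as $M+1$, and nothing is lost to first order under Lorden's criterion. The rule also adapts to the actual attack. If no sensor is compromised, its delay is $\log\gamma/(KI)+O(1)$.

The idea is that an attacker needs many attempts to cause a false alarm, and attempts can be counted. Every candidate set of sensors files a \emph{request} when its joint CUSUM statistic reaches about $\log\gamma$. The request is verified on fresh data, by a test whose level the attacker cannot raise, and each further request from the same set must pass a stricter test. A set containing liars may file as many requests as it likes, but their success probabilities are summable. The set of honest sensors files $O(1)$ requests in $\gamma$ pre-change steps on average, so its first request after the change is verified in $O(1)$ steps.

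Our second contribution answers the second question up to an additive constant. Suppose that the conditional probability of a false alarm in every window of length $m$ must be at most $\alpha$. Theorem~\ref{thm:main} determines the optimal delay to within $O(1)$, uniformly in both parameters. To first order, it is
\begin{equation}\label{eq:law}
\frac{\log m}{(K-M)I}+\frac{\log(1/\alpha)}{(K-2M)I}.
\end{equation}
The search among $m$ possible change times proceeds at the genie's rate, and only the confidence level is paid for at the Byzantine rate. For the converse we introduce the \emph{ambush attack}. The compromised sensors behave honestly until the network as a whole produces a rare fluctuation that resembles a change, and only then begin to lie.

\subsection{Organization}
Section~\ref{sec:problem} states the problem and Section~\ref{sec:prior} reviews earlier results. Section~\ref{sec:window} proves the precise form of \eqref{eq:law} and its Bayesian counterpart. Section~\ref{sec:arl} treats the constraint on the mean time to a false alarm, and Section~\ref{sec:conclusion} concludes. Random walk estimates are collected in the appendices.

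\subsection{Notational conventions}
We write $[K]=\{1,\ldots,K\}$, $x^+=\max\{x,0\}$ and $\E[Y;F]=\E[Y1_F]$. Logarithms are natural. The letter $C$ denotes a finite constant that may change from line to line. It depends only on the model of Section~\ref{sec:model}, and never on the false alarm parameters, the change time, the rule or the attack.

\section{Problem formulation}\label{sec:problem}
\subsection{Model}\label{sec:model}
Sensor $k\in[K]$ observes $X^k_1,X^k_2,\ldots$. A fixed, unknown set $\cM$ of sensors is compromised. It belongs to a known nonempty family $\fM$ of proper subsets of $[K]$ that is closed under taking subsets (an adversary structure \cite{HM}). A \emph{scenario} is a pair $\theta=(\cB,q)$, where $\cB$ is the set of honest sensors affected by the change and $q\in[Q]$ is the type of the change. Given the change time $\nu\in\{0,1,\ldots,\infty\}$, all honest observations are independent. The density of $X^k_t$ is $P^k_q$ if $k\in\cB$ and $t>\nu$, and $P^k_0$ otherwise.

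\begin{assumption}
For all $k\in[K]$ and $q\in[Q]$, the laws $P^k_0$ and $P^k_q$ are distinct and mutually absolutely continuous, and $\log(P^k_q/P^k_0)$ is square integrable under both.
\end{assumption}

A rule consists of local encoders and a stopping time $T\ge1$ at the fusion center. Our converses allow unlimited bandwidth, feedback and randomization. In a \emph{1-bit rule}, each sensor sends one bit per time step, computed from its own observations, and there is no feedback.

An attack $g$ specifies $\cM$ and the messages of its sensors. As in \cite{HHL}, the attacker knows the rule, $\nu$, $\theta$, and all current and past observations. It may also randomize. Let $\cF_t$ contain all observations, messages and random choices up to time $t$. The only restriction on the attacker is that honest observations after time $t$ are independent of $\cF_t$. We write $\P^{\theta,g}_\nu$ for the resulting law, where $\cM\cap\cB=\emptyset$, and $\P^g_\infty$ for the law without a change, where $\cM\in\fM$ is arbitrary.

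\subsection{Performance metrics}
\begin{itemize}
\item \textbf{Detection Delay:} The delays of Pollak and Lorden are
\[
\DP[T]=\sup_{g,\nu}\E^{\theta,g}_\nu[T-\nu\mid T>\nu],\qquad
\DL[T]=\sup_{g,\nu}\esssup\E^{\theta,g}_\nu[(T-\nu)^+\mid\cF_\nu].
\]
Here $\nu$ is finite, and null conditioning events are omitted. Clearly $\DP\le\DL$.
\item \textbf{False Alarm:} The mean time to a false alarm is $\A[T]=\inf_g\E^g_\infty[T]$. We also use the local constraint (see \cite{TNB}): $\cC(m,\alpha)$ is the class of rules with
\[
\P^g_\infty(t<T\le t+m)\le\alpha\,\P^g_\infty(T>t)\quad\text{for all $t\ge0$ and all $g$.}
\]
\end{itemize}
A rule in $\cC(m,\alpha)$ has $\P^g_\infty(T>nm)\ge(1-\alpha)^n$ for all $n$, and therefore
\begin{equation}\label{eq:arl}
\A[T]\ge m(1-\alpha)/\alpha.
\end{equation}

If $\cB\in\fM$, an attacker holding $\cB$ can imitate a change at time $0$, so $\DP[T]\ge\A[T]$ and quick detection is impossible. We let $\Theta$ be the set of all other scenarios, those with $\cB\notin\fM$.

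For $\theta=(\cB,q)\in\Theta$, let $\ell^k_t=\log(P^k_q(X^k_t)/P^k_0(X^k_t))$, and let $I^k$ and $v_k^2$ be its mean and variance under $P^k_q$. The dependence on $q$ is suppressed. For $S\subseteq\cB$, put
\[
I^S=\sum_{k\in S}I^k,\qquad Z^S_{s,t}=\sum_{u=s+1}^t\sum_{k\in S}\ell^k_u,\qquad
\tau^S_s(x)=\inf\{n\ge0:Z^S_{s,s+n}\ge x\}.
\]
An attacker who tries to fake the scenario $\theta$ leaves one of the nonempty sets in $\fS_\theta=\{\cB\setminus\cM:\cM\in\fM\}$ outside its control. Define
\[
I_\theta=I^{\cB},\qquad J_\theta=\min_{S\in\fS_\theta}I^S,\qquad
V_\theta(a)=\E\Big[\max_{S\in\fS_\theta}\tau^S_0(a)\Big],
\]
where all observations in the expectation are post-change.

The \emph{standard model} of \cite{HHL} has $Q=1$, identical sensors with $I^k=I$ and $v_k=v$, the family $\fM=\{\cM:|\cM|\le M\}$ with $K>2M$, and $|\cB|=K-M$. There $I_\theta=(K-M)I$ and $J_\theta=(K-2M)I$.

\section{Prior work}\label{sec:prior}
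\subsection{Detection without an attacker}
For one stream with KL divergence $I$, the optimal delay subject to $\E_\infty[T]\ge\gamma$ is $\log\gamma/I+O(1)$ under both minimax criteria \cite{lorden71,pollak,TNB}. Mei \cite{mei} attained the first-order term in a network with 1-bit links, by a consensus of local CUSUM tests. Fellouris and Moustakides \cite{FM} obtained a bounded loss with low-bit messages that track the local log-likelihood ratios. Fellouris and Sokolov \cite{FS} showed that an unknown affected set costs a centralized detector only $O(1)$. Square-root terms involving normal order statistics appear in the analysis of voting rules by Banerjee and Fellouris \cite{BF}.

\subsection{Detection with an attacker}
The achievability in the following theorem is from \cite{FBL} and the converse is from \cite{HHL}.
\begin{theorem}[\cite{FBL,HHL}]\label{thm:known}
In the standard model, as $\gamma\to\infty$,
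\[
\inf_{T:\A[T]\ge\gamma}\DL[T]\sim\frac{\log\gamma}{(K-2M)I}.
\]
\end{theorem}
For the rules of \cite{FBL,HHL}, the worst change time is $\nu=0$, so their delays under the two criteria are equal. The count $K-2M$ also governs Byzantine hypothesis testing, with a fixed sample size \cite{RYM} or sequentially \cite{LMH}. We know of no earlier characterization of the optimal delay of BDQCD under the criteria of Pollak or Shiryaev.

Several ingredients of our rule have precedents. Following a tentative decision by a confirmation phase is classical in feedback communication \cite{YI}. Kosut and Tong \cite{KT} used a transmit-then-verify strategy to remove the effect of Byzantine sensors on a capacity, and dispute control \cite{BH} amortizes Byzantine faults in multiparty computation. Spreading an error probability over a sequence of tests is known as alpha-spending (see \cite{FSt}). Our 1-bit code is a delta modulator, in the spirit of \cite{FM}, and our fallback is the consensus rule of \cite{mei,FBL}.

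\section{BDQCD with a local false alarm constraint}\label{sec:window}
\subsection{Main results of this section}
Throughout this section, $m$ is an integer and
\begin{equation}\label{eq:range}
a:=\log(1/\alpha)\ge1,\qquad m\ge2a.
\end{equation}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following hold for all $(m,\alpha)$ satisfying \eqref{eq:range}.\\
(a) Every rule $T\in\cC(m,\alpha)$ satisfies, for every $\theta\in\Theta$,
\[
\DP[T]\ge\frac{\log m}{I_\theta}+V_\theta(a)-C.
\]
(b) There is a 1-bit rule $T\in\cC(m,\alpha)$ that satisfies, simultaneously for all $\theta\in\Theta$,
\begin{align}
\DP[T]&\le\frac{\log m}{I_\theta}+V_\theta(a)+C,\label{eq:upP}\\
\DL[T]&\le\frac{\log(m/\alpha)}{J_\theta}+C\sqrt{\log(m/\alpha)}.\label{eq:upL}
\end{align}
\end{theorem}

The next proposition, proved in Appendix~\ref{apx:V}, turns this into \eqref{eq:law} and gives the second-order term.

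\begin{proposition}\label{prop:V}
Let $G_1,\ldots,G_K$ be independent standard normal variables. As $a\to\infty$,
\[
V_\theta(a)=\frac a{J_\theta}+(\kappa_\theta+o(1))\sqrt a,\qquad
\kappa_\theta=J_\theta^{-3/2}\,\E\Big[\max_{S\in\fS_\theta:\,I^S=J_\theta}\sum_{k\in S}v_kG_k\Big].
\]
\end{proposition}

In the standard model, the expectation is $v$ times the mean of the sum of the $K-2M$ largest among $K-M$ independent standard normal variables. It is positive when $M\ge1$, so the square-root term is then unavoidable at any bandwidth.

Shiryaev's problem has the same solution. Let $\pi_\nu=m^{-1}(1-1/m)^\nu$, $\nu\ge0$.

\begin{corollary}\label{cor:bayes}
Assume \eqref{eq:range}. Let $\nu$ have the prior $\pi$, and require $\sum_\nu\pi_\nu\sup_g\P^g_\infty(T\le\nu)\le\alpha$. Then the least possible value of $\sup_g\E^{\theta,g}[T-\nu\mid T>\nu]$, where the expectation includes the prior, is within $C$ of $\log m/I_\theta+V_\theta(a)$. One 1-bit rule achieves this for all $\theta\in\Theta$.
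\end{corollary}

\subsection{Proof of the converse}\label{sec:converse}
Fix a rule and $\theta=(\cB,q)\in\Theta$. In all attacks used here, each compromised sensor runs the honest protocol on fake observations. Let $X^k_t$ now denote the input of sensor $k$, true or fake. Then $T$ is a fixed randomized stopping time of the array $(X^k_t)$, and only the law of this array varies.

Let $\P_\infty$ be the law under which all inputs are pre-change. Let $\P_\nu$ be the law under which the inputs in $\cB$, and no others, change after time $\nu$. These laws arise without a change and in scenario $\theta$, respectively, when the compromised sensors use independent pre-change samples. Write $Z_{s,t}=Z^{\cB}_{s,t}$ and $Z_t=Z_{0,t}$. For $t\ge\nu$, we have $d\P_\nu/d\P_\infty=e^{Z_{\nu,t}}$ on $\cF_t$.

\subsubsection{The cost of the search}
Let $N_\nu$ be the number of $u\ge0$ with $Z_u\le Z_\nu$. By Lemma~\ref{lem:llr}(c), there is $\beta<1$ with
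\begin{equation}\label{eq:N}
\P_\nu\big(Z_u\le Z_\nu\mid\cF_{\min\{u,\nu\}}\big)\le\beta^{|u-\nu|},\qquad\text{and hence}\qquad\E_\nu[N_\nu]\le C.
\end{equation}

\begin{lemma}\label{lem:search}
Every stopping time $T$ satisfies $\sum_{\nu\ge0}\E_\nu[e^{-Z_{\nu,T}-N_\nu};\nu<T<\infty]\le1$.
\end{lemma}
\begin{IEEEproof}
On $\{T<\infty\}$, sort $Z_0,\ldots,Z_{T-1}$ in increasing order, breaking ties by index. Let $\lambda_\nu\in[T]$ be the rank of $Z_\nu$. It is $\cF_T$-measurable and at most $N_\nu$. Replacing $N_\nu$ by $\lambda_\nu$ and changing the measure bounds the sum by $\E_\infty[\sum_{\nu<T}e^{-\lambda_\nu};T<\infty]\le\sum_{j\ge1}e^{-j}<1$.
\end{IEEEproof}

Let $\P$ be the joint law under which $\nu$ has the prior $\pi$ and the array then has law $\P_\nu$. We prove the following statement, which covers both the minimax and the Bayesian problem.

\begin{proposition}\label{prop:converse}
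Assume \eqref{eq:range}. If $\E^g_\infty[(1-1/m)^T]\le2\alpha$ for all $g$, then
\[
\E[T-\nu\mid T>\nu]\ge\log m/I_\theta+V_\theta(a)-C.
\]
\end{proposition}

For $T\in\cC(m,\alpha)$, splitting time into windows of length $m$ gives $\E^g_\infty[(1-1/m)^T]\le\alpha\sum_{n\ge0}e^{-n}\le2\alpha$. Also $\E[T-\nu\mid T>\nu]\le\DP[T]$. So the proposition implies Theorem~\ref{thm:main}(a).

To prove it, put $b=\log m$. We have $\P(T\le\nu)=\E_\infty[(1-1/m)^T]\le2/e$. We may assume $\E[T-\nu\mid T>\nu]\le b/I_\theta+V_\theta(a)$, and this is at most $Cm$ by \eqref{eq:range} and Lemma~\ref{lem:llr}(a). Since $\E[\nu]\le m$, we obtain
\begin{equation}\label{eq:apriori}
\P(T>\nu)\ge1/4,\qquad\E[T]\le Cm.
\end{equation}
In particular, $T$ is finite $\P$-almost surely. We will use twice the inequality
\begin{equation}\label{eq:elem}
x^+\le e^{x-y}+y\qquad(x\in\mathbb R,\ y\ge0).
\end{equation}

For $u\ge0$, let $\sigma_u=\inf\{t>u:Z_{u,t}\ge b\}$. Since $\pi_\nu e^b\le1$, Lemma~\ref{lem:search}, \eqref{eq:N} and \eqref{eq:elem} give
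\[
\E[(b-Z_{\nu,T})^+;T>\nu]\le\E[e^{b-Z_{\nu,T}-N_\nu};T>\nu]+\E[N_\nu]\le C.
\]
On $\{\nu<T<\sigma_\nu\}$ we have $\sigma_\nu-T=\tau^{\cB}_T(b-Z_{\nu,T})$. Lemma~\ref{lem:llr}(a) therefore yields
\begin{equation}\label{eq:stage1}
\E[(\sigma_\nu-T)^+;T>\nu]\le C.
\end{equation}

\subsubsection{The ambush attack}
Order the indices $u$ with $\sigma_u<\infty$ lexicographically by $(\sigma_u,Z_u,u)$, and let $\rho_u\in\{1,2,\ldots\}$ be the rank of $u$. Put $\rho_u=\infty$ if $\sigma_u=\infty$. Every index preceding $u$ is smaller than $\sigma_u$, so $\rho_u$ is determined at time $\sigma_u$.

For $\cM\in\fM$ and $j\ge1$, define an attack without a change as follows. The sensors in $\cM$ use pre-change samples up to and including the time $\sigma_u$ for which $\rho_u=j$, or forever if there is no such $u$. After that time, the sensors in $\cM\cap\cB$ switch to post-change samples. The attacker sees the honest observations and its own samples, so this attack is causal. Call its law $\P^{\cM,j}$.

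A genuine change resembles such an ambush with a small $j$. Precisely,
\begin{equation}\label{eq:rank}
\E[\rho_\nu]\le C.
\end{equation}
To see this, let $u$ equal or precede $\nu$ in the order. There are three cases.
\begin{itemize}
\item If $\sigma_u\le\nu$, then $u<\nu$. By Lemma~\ref{lem:llr}(b), the expected number of such $u$ under $\P_\nu$ is at most $\nu/m$.
\item If $\nu<\sigma_u<\sigma_\nu$, then $Z_{\sigma_u}-Z_u\ge b>Z_{\sigma_u}-Z_\nu$, so $Z_u<Z_\nu$.
\item If $\sigma_u=\sigma_\nu$, then $Z_u\le Z_\nu$ by the choice of the order.
\end{itemize}
Hence $\E_\nu[\rho_\nu]\le\nu/m+\E_\nu[N_\nu]$, and \eqref{eq:rank} follows from \eqref{eq:N}.

\subsubsection{The cost of the confidence level}
Let $S=\cB\setminus\cM$ and $\bar T=\max\{T,\sigma_\nu\}$. Let $O_\nu=Z_{\nu,\sigma_\nu}-b\ge0$ be the overshoot, so that $\E[O_\nu]\le C$ by Lemma~\ref{lem:rw}(a). On the event $\{\rho_\nu=j,\ \sigma_\nu\le t\}\in\cF_t$,
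\[
\frac{d\P_\nu}{d\P^{\cM,j}}\Big|_{\cF_t}
=\exp\big(Z_{\nu,t}-Z^{\cM\cap\cB}_{\sigma_\nu,t}\big)
=\exp\big(b+O_\nu+Z^S_{\sigma_\nu,t}\big).
\]
Apply this on $\{\bar T=t\}$ and sum over $t$ and $\nu$. For fixed $j$, the events $\{\rho_\nu=j\}$, $\nu\ge0$, are disjoint. Thus
\[
\E\Big[(1-1/m)^Te^{-O_\nu-Z^S_{\sigma_\nu,\bar T}};\rho_\nu=j\Big]
\le\sum_\nu\pi_\nu e^b\,\E^{\cM,j}\big[(1-1/m)^T;\rho_\nu=j\big]\le2\alpha.
\]
Multiply by $e^{a-j}$, sum over $j\ge1$, and use $1-1/m\ge e^{-2/m}$. This gives
\[
\E\big[\exp\big(a-Z^S_{\sigma_\nu,\bar T}-O_\nu-\rho_\nu-2T/m\big)\big]\le2.
\]
By \eqref{eq:elem}, \eqref{eq:apriori} and \eqref{eq:rank}, for every $S\in\fS_\theta$,
\begin{equation}\label{eq:stage2}
\E\big[(a-Z^S_{\sigma_\nu,\bar T})^+\big]\le2+\E[O_\nu+\rho_\nu+2T/m]\le C.
\end{equation}

\subsubsection{Establishing the converse}
Let $T^*=\sigma_\nu+\max_{S\in\fS_\theta}\tau^S_{\sigma_\nu}(a)$. For every $S$,
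\[
\sigma_\nu+\tau^S_{\sigma_\nu}(a)\le\bar T+\tau^S_{\bar T}\big(a-Z^S_{\sigma_\nu,\bar T}\big).
\]
So \eqref{eq:stage2} and Lemma~\ref{lem:llr}(a) give $\E[(T^*-\bar T)^+]\le C$. Since $\bar T-T=(\sigma_\nu-T)^+$, \eqref{eq:stage1} and \eqref{eq:apriori} now give
\[
\E[T^*-T\mid T>\nu]\le C.
\]
The variable $T^*-\nu$ is a fixed function of the post-change observations. It is therefore independent of $\{T>\nu\}$, and its mean is at least $b/I_\theta+V_\theta(a)$ by Lemma~\ref{lem:llr}(a). This proves Proposition~\ref{prop:converse}.

\subsection{Proof of the achievability}
The rule follows the request-and-verify idea of the introduction. It needs two additions: a 1-bit code that loses only $O(1)$, and periodic restarts that keep the request counts small at every change time.

\subsubsection{Parameters and modules}
Put $r=6|\Theta|$ and
\[
\Delta=1+r\max_{q\in[Q]}\sum_{k=1}^K\max_{p\in\{0,q\}}\int\Big|\log\frac{P^k_q}{P^k_0}\Big|P^k_p,\qquad c=4K\Delta.
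\]
With $C_0$ a multiple of $r$, put
\[
L=C_0m,\qquad h=a+\log(16|\Theta|),\qquad w=h+\log L.
\]
Since $a\le L/C_0$ and $L\ge C_0$, we can fix $C_0$, depending only on the model, so large that
\begin{equation}\label{eq:L}
K\exp\Big(\frac{wI_\theta}{2J_\theta}\Big)\beta^{L-2r}\le\frac1L\qquad\text{for all }\theta\in\Theta,
\end{equation}
where $\beta$ is from Lemma~\ref{lem:llr}(c).

\emph{Epoch} $i\ge0$ is the time interval $(iL,(i+2)L]$. For every $i$ and every $\theta=(\cB,q)\in\Theta$, a \emph{module} $(i,\theta)$ runs during epoch $i$ and listens only to the sensors in $\cB$. The stopping time $T$ is the first time that any module alarms.

The modules share the links in turn. Give each of the $2|\Theta|$ pairs $(i\bmod2,\theta)$ its own offset $o\in\{1,4,\ldots,r-2\}$. The \emph{grid times} of module $(i,\theta)$ are $t_n=iL+o+nr$, $n\ge0$. Within its epoch, the module owns the slots $t_n$, $t_n+1$ and $t_n+2$. No slot has two owners. We now describe one module.

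\subsubsection{Local decision rule}
Sensor $k\in\cB$ keeps an approximation $\hat Z^k_n$ of $Z^k_{t_0,t_n}$, defined by
\[
\hat Z^k_0=0,\qquad U^k_n=Z^k_{t_0,t_n}-\hat Z^k_n,\qquad\hat Z^k_{n+1}=\hat Z^k_n+\Delta\sgn(U^k_n),
\]
where $\sgn(0)=1$. It sends three bits:
\begin{itemize}
\item at time $t_n$, a \emph{flag}, which is $1$ if and only if $|U^k_n|\le2\Delta$;
\item at time $t_n+1$, the sign of $U^k_n$;
\item at time $t_n+2$, a \emph{vote}, which is $1$ if and only if $\max_{t_0\le s\le t_n}Z^k_{s,t_n}\ge wI^k/J_\theta$.
\end{itemize}

\subsubsection{Global decision rule}
The fusion center computes $\hat Z^k_n$ from the received signs, before time $t_n$. For grid times $s=t_n$ and $t=t_{n'}$, write $\hat Z^S_{s,t}=\sum_{k\in S}(\hat Z^k_{n'}-\hat Z^k_n)$. A grid time is a \emph{checkpoint} if all sensors in $\cB$ send the flag $1$. If $s<t$ are checkpoints and the sensors in $S\subseteq\cB$ are honest, then
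\begin{equation}\label{eq:accuracy}
|\hat Z^S_{s,t}-Z^S_{s,t}|\le c,
\end{equation}
whatever the other sensors do. The module acts as follows.
\begin{itemize}
\item \textbf{Requests.} Put $R_0=t_0$. For $j\ge1$, request $j$ is filed at time $R_j$, the first checkpoint $t>R_{j-1}$ such that $\hat Z^{\cB}_{s,t}\ge\log L+c$ for some checkpoint $s\in[R_{j-1},t)$.
\item \textbf{Verification.} Request $j$ is verified once, for every $S\in\fS_\theta$, there has been a checkpoint $t>R_j$ with $\hat Z^S_{R_j,t}\ge h+j+c$. All requests are processed in parallel.
\item \textbf{Alarm.} The module alarms when a request is verified, or when all sensors in $\cB$ vote $1$ in the same slot.
\end{itemize}

\subsubsection{False alarm analysis}
\begin{lemma}\label{lem:fa}
For every attack $g$, the numbers $p_i=\P^g_\infty(T>iL)$ satisfy $p_{i+1}\ge(1-\alpha/2)p_i$ for all $i\ge0$. Consequently, $T\in\cC(m,\alpha)$.
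\end{lemma}
\begin{IEEEproof}
Consider module $(i,\theta)$ and condition on $\cF_{iL}$. The set $S=\cB\setminus\cM$ belongs to $\fS_\theta$ and is honest. Each $R_j$ is a stopping time, because $\{R_j=t\}$ is determined by the bits sent up to time $t$. If request $j$ is verified, then \eqref{eq:accuracy} gives $Z^S_{R_j,t}\ge h+j$ for some $t$. By Lemma~\ref{lem:llr}(b), the probability that some request is verified is at most $\sum_{j\ge1}e^{-h-j}\le e^{-h}$.

By the same lemma and independence across $S$, all sensors in $S$ vote $1$ in a given slot with probability at most $e^{-wI^S/J_\theta}\le e^{-w}$. There are at most $L$ voting slots, and $Le^{-w}=e^{-h}$. Hence, given $\cF_{iL}$, some module of epoch $i$ alarms with probability at most $2|\Theta|e^{-h}=\alpha/8$.

An alarm in $(iL,(i+1)L]$ comes from epoch $i-1$ or epoch $i$. With $p_{-1}=p_0=1$, this gives
\[
p_i-p_{i+1}\le(\alpha/8)(p_{i-1}+p_i).
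\]
If $p_{i-1}\le2p_i$, then $p_{i+1}\ge(1-\alpha/2)p_i\ge p_i/2$, so the first claim follows by induction. For $iL\le t<(i+1)L$, it gives $\P^g_\infty(T>t+m)\ge p_{i+2}\ge(1-\alpha)p_i\ge(1-\alpha)\P^g_\infty(T>t)$.
\end{IEEEproof}

\subsubsection{Delay after an arbitrary history}
Fix $\theta\in\Theta$, $\nu$ and $g$. In the rest of the achievability proof, $\P$ and $\E$ refer to $\P^{\theta,g}_\nu$. Let $i=\lfloor\nu/L\rfloor$. The modules with index $\theta$ listen only to honest sensors, so the attack has no effect on them.

Imagine that module $(i,\theta)$ runs forever, and let $D$ be the positive part of its first alarm time minus $\nu$. Let $s$ be its first grid time after $\nu$, so that $\nu<s\le\nu+r$. If $n$ is a multiple of $r$ and $Z^k_{s,s+n}\ge wI^k/J_\theta$ for all $k\in\cB$, then the votes give $D\le n+2r$. By Lemma~\ref{lem:llr}(c),
\begin{equation}\label{eq:vote}
\P(D>n+2r\mid\cF_\nu)\le\sum_{k\in\cB}\P\big(Z^k_{s,s+n}<wI^k/J_\theta\big)\le K\exp\Big(\frac{wI_\theta}{2J_\theta}\Big)\beta^n.
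\end{equation}
In particular, $\P(D>L\mid\cF_\nu)\le1/L$ by \eqref{eq:L}.

If $D\le L$, the alarm falls within epoch $i$, and $(T-\nu)^+\le D$. Otherwise we use the modules $(i+2j,\theta)$, $j\ge1$. They see disjoint stretches of post-change data, independent of $\cF_{(i+2)L}$, and this $\sigma$-field contains $\{D>L\}$. By the same voting bound, each of them alarms with probability at least $1-1/L\ge1/2$. The first successful $j$ thus has mean at most $2$, and $T-\nu\le(2+2j)L$. Therefore
\begin{equation}\label{eq:module}
\E[(T-\nu)^+\mid\cF_\nu]\le\E[D\mid\cF_\nu]+6L\,\P(D>L\mid\cF_\nu)\le\E[D\mid\cF_\nu]+6.
\end{equation}

Now $\E[D\mid\cF_\nu]\le2r+r\sum_n\P(D>n+2r\mid\cF_\nu)$, where $n$ runs over $0,r,2r,\ldots$. The terms with $n\le w/J_\theta+\sqrt w$ contribute at most $w/J_\theta+\sqrt w+r$. Those with $n>wI_\theta/(2J_\theta\log(1/\beta))$ contribute at most $C$, by the last bound in \eqref{eq:vote}. For the remaining $n$, Chebyshev's inequality bounds the middle expression in \eqref{eq:vote} by $Cw/(n-w/J_\theta)^2$, so they contribute at most $C\sqrt w$. Since $w=\log(m/\alpha)+\log(16|\Theta|C_0)$, \eqref{eq:module} proves \eqref{eq:upL}.

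\subsubsection{Delay after a typical history}
For the same module, let $u_n=\max_{k\in\cB}(|U^k_n|-2\Delta)^+$, so that $t_n$ is a checkpoint exactly when $u_n=0$. Let $u_*$ be the value of $u_n$ at the grid time $s$. The next lemma shows that waiting for checkpoints costs only a constant.

\begin{lemma}\label{lem:check}
(a) $\E[u_*]\le C$, and the first checkpoint $s'\ge s$ satisfies $\E[s'-s\mid\cF_s]\le C(1+u_*)$.\\
(b) Let $R\ge\nu$ be a finite stopping time that is a checkpoint, let $\emptyset\ne S\subseteq\cB$, and let $x>0$ be $\cF_R$-measurable. The first checkpoint $t>R$ with $Z^S_{R,t}\ge x$ satisfies $\E[t-R\mid\cF_R]\le x/I^S+C$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{apx:check}.
\end{IEEEproof}

Let $j_0$ be the number of requests filed by the module up to time $\nu$. By \eqref{eq:accuracy}, for each such request $j$ there is a grid time $u\in[R_{j-1},R_j)$ with $\max_{u<t\le\nu}Z^{\cB}_{u,t}\ge\log L$. These grid times are distinct. There are at most $L$ candidates, and each qualifies with probability at most $1/L$ by Lemma~\ref{lem:llr}(b). So $\E[j_0]\le1$. Put
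\[
Y=j_0+\E[u_*\mid\cF_\nu].
\]
Then $\E[Y]\le C$, and $Y$ is a function of the observations of $\cB$ in $(iL,\nu]$.

Let $R=R_{j_0+1}$ be the time of the first request after $\nu$. Since $R_{j_0}\le s'$, \eqref{eq:accuracy} shows that $R$ is no later than the first checkpoint $t>s'$ with $Z^{\cB}_{s',t}\ge\log L+2c$. By Lemma~\ref{lem:check},
\begin{equation}\label{eq:request}
\E[R-\nu\mid\cF_\nu]\le\log m/I_\theta+C(1+Y).
\end{equation}

For $S\in\fS_\theta$, let $R+\eta_S$ be the first checkpoint after $R$ at which $Z^S_{R,\cdot}\ge h+j_0+1+2c$. By \eqref{eq:accuracy}, the request is verified by time $R+\max_S\eta_S$. This level exceeds $a$, so $\eta_S\ge\tau^S_R(a)$. Lemmas~\ref{lem:check}(b) and~\ref{lem:llr}(a) give $\E[\eta_S-\tau^S_R(a)\mid\cF_R]\le C(1+j_0)$. Since
\[
\max_S\eta_S\le\max_S\tau^S_R(a)+\sum_S\big(\eta_S-\tau^S_R(a)\big),
\]
we get $\E[\max_S\eta_S\mid\cF_R]\le V_\theta(a)+C(1+j_0)$. Together with \eqref{eq:module} and \eqref{eq:request}, this yields
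\begin{equation}\label{eq:history}
\E[(T-\nu)^+\mid\cF_\nu]\le\frac{\log m}{I_\theta}+V_\theta(a)+C(1+Y).
\end{equation}

It remains to check that the attacker cannot inflate $Y$ through the conditioning on $\{T>\nu\}$. Up to time $\nu$, the law $\P$ coincides with that of an attack without a change. Lemma~\ref{lem:fa} therefore gives $\P(T>\nu)\ge\P(T>iL)/2$. As $Y$ is independent of $\cF_{iL}$,
\begin{equation}\label{eq:Y}
\E[Y\mid T>\nu]\le\frac{\E[Y]\,\P(T>iL)}{\P(T>\nu)}\le C.
\end{equation}
Averaging \eqref{eq:history} over $\{T>\nu\}$ proves \eqref{eq:upP} and completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:bayes}}
The constraint implies $\E^g_\infty[(1-1/m)^T]=\sum_\nu\pi_\nu\P^g_\infty(T\le\nu)\le\alpha$ for every $g$. So Proposition~\ref{prop:converse} gives the lower bound.

For the upper bound, take the rule of Theorem~\ref{thm:main}(b) for the pair $(2m,\alpha/2)$, which satisfies \eqref{eq:range}. It has $\P^g_\infty(T\le\nu)\le(\alpha/2)(1+\nu/(2m))$, so it meets the constraint. Its Bayesian delay is a weighted average of conditional delays, each at most $\DP[T]$. Finally, $V_\theta(a+\log2)\le V_\theta(a)+C$ by Lemma~\ref{lem:llr}(a).

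\section{BDQCD with a constraint on the mean time to a false alarm}\label{sec:arl}
\subsection{Main results of this section}
We now return to the false alarm constraint of \cite{BL,FBL,HHL}.

\begin{theorem}\label{thm:arl}
There is a constant $C$ such that the following hold for all $\gamma\ge2$.\\
(a) Every rule with $\A[T]\ge\gamma$ satisfies, for every $\theta\in\Theta$,
\[
\DP[T]\ge\frac{\log\gamma}{I_\theta}-C,\qquad\DL[T]\ge\frac{\log\gamma}{J_\theta}-C.
\]
The first bound holds even if $\theta$ is known and there is no attacker.\\
(b) There is a 1-bit rule $T_\gamma$ with $\A[T_\gamma]\ge\gamma$ that satisfies, simultaneously for all $\theta\in\Theta$,
\[
\DP[T_\gamma]\le\frac{\log\gamma}{I_\theta}+C,\qquad\DL[T_\gamma]\le\frac{\log\gamma}{J_\theta}+C\sqrt{\log\gamma}.
\]
\end{theorem}

Under Pollak's criterion there is thus a dichotomy. Either the attacker can hold all of $\cB$, and the delay is at least $\gamma$, or the genie-aided delay is attained up to a constant.

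\begin{corollary}
In the standard model, as $\gamma\to\infty$,
\[
\inf_{T:\A[T]\ge\gamma}\DP[T]=\frac{\log\gamma}{(K-M)I}+O(1),\qquad
\frac{\inf_{T:\A[T]\ge\gamma}\DL[T]}{\inf_{T:\A[T]\ge\gamma}\DP[T]}\to\frac{K-M}{K-2M}.
\]
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:arl}}
Part (b) is Theorem~\ref{thm:main}(b) with $m=\lceil\gamma\rceil$ and $\alpha=1/e$, together with \eqref{eq:arl}.

In part (a), the first bound is classical \cite{pollak,TNB}, and the second extends the converse in Theorem~\ref{thm:known}. We give short proofs, in the notation of Section~\ref{sec:converse}.

Suppose that $\E_\infty[T]\ge\gamma$ and $\E_\nu[T-\nu\mid T>\nu]\le d<\infty$ for all $\nu$. Choose $n$ with $\Gamma:=\sum_{\nu<n}\P_\infty(T>\nu)\ge\gamma/2$. Lemma~\ref{lem:search} and the inequality $x\le e^x$ give
\[
\sum_{\nu<n}\E_\nu[\log\Gamma-Z_{\nu,T}-N_\nu;T>\nu]\le\Gamma.
\]
By Wald's identity, $\sum_{\nu<n}\E_\nu[Z_{\nu,T};T>\nu]\le I_\theta d\,\Gamma$. By \eqref{eq:N},
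\[
\sum_{\nu<n}\E_\nu[N_\nu;T>\nu]\le\sum_{\nu<n}\sum_{u\ge0}\P_\infty(T>\min\{u,\nu\})\,\beta^{|u-\nu|}\le C\Gamma.
\]
Hence $I_\theta d\ge\log\gamma-C$, which is the first bound.

For the second, we use the reverse attack of \cite{HHL}. Choose $\cM\in\fM$ such that $S=\cB\setminus\cM$ has $I^S=J_\theta$. Let $\P'_\infty$ be the law under which the inputs in $\cM\cap\cB$ are post-change from the start and all others are pre-change. This is an attack without a change, so $\E'_\infty[T]\ge\gamma$. Let $\P'_\nu$ be the same law, except that the inputs in $S$ change after time $\nu$.

The laws $\P'_\nu$ and $\P_\nu$ are equivalent on $\cF_\nu$, and they give the same conditional law to the future. Therefore $\E'_\nu[(T-\nu)^+\mid\cF_\nu]\le\DL[T]$ almost surely. The preceding argument, applied to $\P'_\infty$, $\P'_\nu$ and $Z^S$, gives $J_\theta\DL[T]\ge\log\gamma-C$.

\subsection{Discussions}
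\subsubsection{Why the two criteria differ}
The last proof uses pre-change histories in which honest sensors have, by chance, behaved like persistent liars. Lorden's criterion gives such histories full weight, however unlikely they are. By \eqref{eq:history}, \eqref{eq:Y} and Markov's inequality, given $T_\gamma>\nu$, the histories after which the expected delay of $T_\gamma$ exceeds $\log\gamma/I_\theta+x$ have probability at most $C/x$. This holds for every change time and every attack.

There is also no conflict with lower bounds on Pollak's delay for composite pre-change classes, such as \cite{RR}. These evaluate the delay with the pre-change data drawn from a least favorable no-change law. Here that law has liars inside $\cB$, so it is not the pre-change law in scenario $\theta$.

\subsubsection{Stronger protection against false alarms}
The local guarantee for $T_\gamma$ allows a constant probability of a false alarm in each window of length $\gamma$, and the attacker may concentrate this probability at a moment of its choice. For stronger protection, take $\alpha=\gamma^{-\lambda}$ with $0<\lambda<1$ and $m=\lceil2\alpha\gamma\rceil$. Then $\A[T]\ge\gamma$ still holds on $\cC(m,\alpha)$ for large $\gamma$, and Theorem~\ref{thm:main} and Proposition~\ref{prop:V} give
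\[
\inf_{T\in\cC(m,\alpha)}\DP[T]\sim\Big(\frac{1-\lambda}{I_\theta}+\frac{\lambda}{J_\theta}\Big)\log\gamma.
\]
The genie-aided delay and the delay of Theorem~\ref{thm:known} are the two ends of this line. The genie's first-order rate is retained whenever $\alpha\to0$ with $\log(1/\alpha)=o(\log\gamma)$.

\subsubsection{Networks without an honest majority}
Suppose that sensor $1$ is secure and affected, and that any set of the other sensors may be compromised. Then $J_\theta=I^1$, so under Lorden's criterion the other sensors are worthless to first order. The expected delay of $T_\gamma$ is nevertheless $\log\gamma/I_\theta+O(1)$. One secure sensor, however weak, makes the information of all honest affected sensors available.

\subsubsection{Identifying the type of the change}
Suppose that $P^k_0,\ldots,P^k_Q$ are distinct for each $k$. Enlarging $r$ by a fixed amount leaves the proofs unchanged and frees some slots. Let each sensor use them to report its maximum likelihood hypothesis for every block of $n$ samples. After an alarm at $T>\nu$, the fusion center takes the next full block and selects a nonzero type reported by a set of sensors outside $\fM$. If all honest reports are correct, the true type is the only such type. So $n=O(\log(1/\delta))$ gives an error probability of at most $\delta$, at a bounded cost for fixed $\delta$. We do not optimize this cost as $\delta\to0$.

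\section{Conclusions}\label{sec:conclusion}
We have determined the optimal expected delay of BDQCD up to an additive constant, under a constraint on the mean time to a false alarm, under a local false alarm constraint, and in the Bayesian formulation. In each case 1-bit links suffice. Compromised sensors can slow the accumulation of confidence, but they cannot slow the search for the change time. Under the usual constraint on the mean time to a false alarm, they therefore cost only a bounded expected delay beyond the loss of their own data.

We have not optimized the additive constant. It grows with the number of scenarios, which can be exponential in $K$, as can the number of modules. Finding an equally accurate rule that scales to large networks remains open.

\appendices
\section{Lemmas}
The first lemma collects published facts. Part (a) is Wald's identity with Lorden's overshoot bound \cite{lorden70}, part (b) follows from \cite[Ch.~3, Theorem~3.1]{gut}, and part (c) is Kingman's bound \cite{kingman}.

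\begin{lemma}\label{lem:rw}
Let $W_n$ be a random walk with $W_0=0$ and i.i.d.\ steps distributed as $H$, where $\E[H]>0$ and $\E[H^2]<\infty$.\\
(a) For $x\ge0$ and $\tau=\inf\{n\ge0:W_n\ge x\}$, we have $x\le\E[W_\tau]=\E[H]\,\E[\tau]\le x+\E[H^2]/\E[H]$.\\
(b) The time $\inf\{n\ge1:W_n\ge0\}$ has a finite second moment.\\
(c) $\E[\sup_n(-W_n)]\le\Var(H)/(2\E[H])$.
\end{lemma}

\begin{lemma}\label{lem:llr}
Let $\theta\in\Theta$ and $\emptyset\ne S\subseteq\cB$, and let $s$ be a stopping time. In each statement, the observations of $S$ that appear are independent, and independent of $\cF_s$. The following hold on $\{s<\infty\}$.\\
(a) For post-change observations and $\cF_s$-measurable $x$,
\[
x^+/I^S\le\E[\tau^S_s(x)\mid\cF_s]\le x^+/I^S+C.
\]
Consequently, $V_\theta(a)\le C(1+a)$ and $V_\theta(a+y)\le V_\theta(a)+C(1+y)$ for $a,y\ge0$.\\
(b) For pre-change observations, each of $\max_{0\le j\le n}Z^S_{s,s+j}$ and $\max_{0\le j\le n}Z^S_{s+j,s+n}$ is at least $x$ with conditional probability at most $e^{-x}$. For the first, this extends to $n=\infty$.\\
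(c) There is $\beta\in(0,1)$, depending only on the model, such that $\P(Z^S_{s,s+n}\ge0\mid\cF_s)\le\beta^n$ for pre-change observations, and $\P(Z^S_{s,s+n}\le x\mid\cF_s)\le e^{x/2}\beta^n$ for post-change observations.
\end{lemma}
\begin{IEEEproof}
The display in (a) is Lemma~\ref{lem:rw}(a). For the bounds on $V_\theta$, bound the maximum by the sum of its terms, and the increment of the maximum by the sum of the nonnegative increments. Part (b) is Ville's inequality for the likelihood ratio martingale, read forward or backward in time. For (c), let $\beta=\max_{k,q}\int(P^k_0P^k_q)^{1/2}<1$. The pre-change mean of $e^{\ell^k_t/2}$ and the post-change mean of $e^{-\ell^k_t/2}$ are both at most $\beta$, and Markov's inequality applies.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:check}}\label{apx:check}
Put $\xi^k_n=Z^k_{t_{n-1},t_n}$ and $\zeta_n=\sum_{k\in\cB}|\xi^k_n|-\Delta$. The $\zeta_n$ are independent. By the choice of $\Delta$, they satisfy $\E[\zeta_n]\le-1$ and $\E[\zeta_n^2]\le C$, whether the interval $(t_{n-1},t_n]$ lies before, across or after the change. From $U^k_n=U^k_{n-1}-\Delta\sgn(U^k_{n-1})+\xi^k_n$ we get
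\[
|U^k_n|\le\max\{|U^k_{n-1}|-\Delta,\Delta\}+|\xi^k_n|\le u_{n-1}+\Delta+|\xi^k_n|.
\]
Therefore
\begin{equation}\label{eq:lindley}
u_0=0,\qquad u_n\le(u_{n-1}+\zeta_n)^+.
\end{equation}

(a) If $t_n\le\nu$, iterating \eqref{eq:lindley} gives $u_n\le\max_{0\le j\le n}(\zeta_{j+1}+\cdots+\zeta_n)$, with i.i.d.\ terms. So $\E[u_n]\le C$ by Lemma~\ref{lem:rw}(c). Either $s=t_0$ and $u_*=0$, or one more step of \eqref{eq:lindley} gives $\E[u_*]\le C$.

After $s$, the $\zeta_n$ are again i.i.d. By \eqref{eq:lindley}, a checkpoint has occurred by the time their partial sum is at most $-u_*$. Lemma~\ref{lem:rw}(a) bounds the conditional mean of this time by $C(1+u_*)$.

(b) Condition on $\cF_R$ and cut the subsequent grid steps into cycles. A cycle ends at the first step at which the sum of its $\zeta_n$ is nonpositive. The cycles are i.i.d., and by \eqref{eq:lindley} each ends at a checkpoint. Let $\chi\ge1$ be the number of steps in a cycle and $H$ the increment of $Z^S$ over it.

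Lemma~\ref{lem:rw}(b) gives $\E[\chi^2]\le C$. The sum of the $\zeta_n$ over a cycle is nonpositive, so $|H|\le\Delta\chi$ and $\E[H^2]\le C$. By Wald's identity, $\E[H]=rI^S\E[\chi]\ge rI^S$.

Let $n^*$ be the number of cycles needed for the sum of the increments to reach $x$. Lemma~\ref{lem:rw}(a) gives $\E[n^*]\,\E[H]\le x+C$. By Wald's identity again, the mean duration of these cycles is $r\,\E[\chi]\,\E[n^*]=\E[n^*]\,\E[H]/I^S\le x/I^S+C$. The checkpoint $t$ comes no later than their end.

\section{Proof of Proposition~\ref{prop:V}}\label{apx:V}
For $S\in\fS_\theta$, write $\tau_S=\tau^S_0(a)$, $n_S=\lfloor a/I^S\rfloor$ and $W^S_n=Z^S_{0,n}-nI^S$. Then
\[
I^S\tau_S=a+O_S-W^S_{\tau_S},
\]
where the overshoot $O_S\ge0$ has bounded mean. Wald's second identity gives $\E[(W^S_{\tau_S})^2]=O(a)$, so $\E|\tau_S-n_S|=O(\sqrt a)$. By orthogonality of martingale increments,
\[
\E\big[(W^S_{\tau_S}-W^S_{n_S})^2\big]=\Var(W^S_1)\,\E|\tau_S-n_S|=O(\sqrt a).
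\]
Thus $\tau_S$ differs from $(a-W^S_{n_S})/I^S$ by $O(a^{1/4})$ in $L^1$, and
\[
\frac{V_\theta(a)-a/J_\theta}{\sqrt a}
=\E\Big[\max_{S\in\fS_\theta}\Big\{\sqrt a\Big(\frac1{I^S}-\frac1{J_\theta}\Big)-\frac{W^S_{n_S}}{I^S\sqrt a}\Big\}\Big]+o(1).
\]
The terms with $I^S>J_\theta$ tend to $-\infty$ in probability. Those with $I^S=J_\theta$ share the same $n_S$, and by the central limit theorem they converge jointly in law to $-J_\theta^{-3/2}\sum_{k\in S}v_kG_k$. The absolute value of the maximum is at most $\sum_S|W^S_{n_S}|/(I^S\sqrt a)$, which is bounded in $L^2$. So the expectation converges, and by the symmetry of the $G_k$ its limit is $\kappa_\theta$.

\end{document}
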